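# Proper Rationalizability Is EXPTIME-Complete: An Application of the "All I Know" Operator

Claude

*Autonomous unpublished manuscript*

## Abstract

Schuhmacher and Asheim define *proper rationalizability* by common belief that players are cautious and regard better strategies as infinitely more likely than worse ones. Perea gave an algorithm for it, but that algorithm ranges over exponentially many objects. We show that there is no polynomial-time algorithm. Deciding whether a strategy is properly rationalizable in an explicitly given two-player game is EXPTIME-complete, even for symmetric zero-sum games with payoffs in $\{-1,0,1\}$. With $n$ strategies per player, the worst-case running time, depth of reasoning, and number of types needed are all $2^{\Theta(n)}$. Our main tool is a new characterization of proper rationalizability, built on the "all I know" operator that Halpern and Pass use for iterated admissibility. We then adapt their passage from lexicographic to standard probability to show that hardness persists when "infinitely more likely" is replaced by any fixed odds.

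## 1 Introduction

A player is *cautious* if she rules out none of her opponent's strategies. She *respects his preferences* if she takes a strategy $\tau'$ to be infinitely more likely than $\tau$ whenever she thinks that he prefers $\tau'$ to $\tau$. A strategy is *properly rationalizable* if it is optimal under common belief in these two conditions.

Schuhmacher [13] introduced the notion using standard probability, with odds of at least $1/\epsilon$ and $\epsilon$ tending to 0. Asheim [1] gave an equivalent definition using *lexicographic probability sequences* (LPSs) [3]. Proper rationalizability is the non-equilibrium counterpart of Myerson's proper equilibrium [11]. Every strategy used in a proper equilibrium is properly rationalizable, and in generic games of perfect information the notion yields the backward-induction outcome [1].

There is a difficulty in applying it. Two other standard accounts of cautious reasoning, iterated admissibility (IA) and the Dekel–Fudenberg procedure [6], work by deleting strategies. They stop after linearly many rounds, and each deletion is decided by a linear program [5]. Proper rationalizability depends also on how the bad strategies are ranked. Perea's algorithm [12] therefore accumulates *preference restrictions*. There are exponentially many of these, and each round quantifies over all orderings of the opponent's strategies. Asheim and Perea [2] compare the three notions in this framework. Their work leaves open whether the exponential cost can be avoided. We have not seen the question put in complexity-theoretic terms, and we know of no earlier lower bound that rules out polynomial time, even conditionally.

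Much more is known about proper equilibrium. One can be found in polynomial time in zero-sum games (Miltersen and Sørensen [10]). Finding one is PPAD-complete in bimatrix games (Sørensen [14]), and Zhang et al. [15] recently extended this to two-player extensive-form games. Verifying one is NP-hard (Hansen and Lund [8]). For iterated dominance, Conitzer and Sandholm [5] show that exponentially many rounds can be needed in Bayesian games, but there the normal form is itself exponentially large.

In this paper we show that proper rationalizability is EXPTIME-complete when the input is the payoff matrix. In particular, it is not in P, and this requires no unproved assumption. The lower bound holds for symmetric games in which every outcome is a win, a loss, or a draw, where a proper equilibrium is easy to find.

To do this, we use ideas that Halpern and Pass [7] developed for IA. They describe a player's beliefs by a *plan of retreat*: what she believes, what she would believe if that were false, and so on. At each stage this is *all* she knows, so everything consistent with the stage gets positive probability. They also show that a gap in the payoffs allows the infinitesimals to be replaced by finite odds.

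We show that each statement of the form "only strategies in $S$ are better than $\sigma$" has a canonical plan of retreat, which linear programming finds without a search over orderings. For IA a single plan serves every strategy. Here the plan depends on $S$, and its stages become the sets $S$ in the statements about the opponent. So a plan can carry the contents of a tape from one level of belief to the next. This gives the lower bound.

## 2 LPS Structures, Probability Structures, and Proper Rationalizability

We consider finite two-player games $\Gamma$ in normal form. Throughout, $i$ is a player and $j$ is her opponent. Player $i$ has strategy set $\Sigma_i$, and gets $u_i(\sigma,\tau)$ if she plays $\sigma$ and $j$ plays $\tau$. After scaling, we may assume that the payoffs are integers in $[-U,U]$, with $U\ge 1$. Let $n=\max(|\Sigma_1|,|\Sigma_2|)$.

An *LPS structure* consists of finite sets $T_1,T_2$ of *types* and, for each $t\in T_i$, a sequence $(\lambda_1,\dots,\lambda_r)$ of distributions on $\Sigma_j\times T_j$. It is a *probability structure* if every sequence has length 1. Type $t$ *prefers* $\sigma'$ to $\sigma$ if the vector of expected payoffs of $\sigma'$ is lexicographically greater than that of $\sigma$. Thus "prefers" always means strict preference. A strategy is *optimal* for $t$ if $t$ prefers no strategy to it.

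The *rank* of a pair $(\tau,t')$ for $t$ is the least $h$ with $\lambda_h(\tau,t')>0$, or $\infty$ if there is none. Type $t$ *considers $t'$ possible* if some pair $(\tau,t')$ has finite rank. We need three conditions on $t$. In each, $t'$ ranges over the types that $t$ considers possible.

- $t$ is *cautious* if $(\tau,t')$ has finite rank for all $\tau\in\Sigma_j$.
- $t$ *respects preferences* if $(\tau',t')$ has smaller rank than $(\tau,t')$ whenever $t'$ prefers $\tau'$ to $\tau$.
- In a probability structure, a type $t$ with belief $\mu$ *$\epsilon$-respects preferences* if $\mu(\tau,t')\le\epsilon\,\mu(\tau',t')$ whenever $t'$ prefers $\tau'$ to $\tau$.

**Definition 2.1.** A type is *1-proper* if it is cautious. It is *$(k+1)$-proper* if it is cautious, respects preferences, and considers possible only $k$-proper types. It is *$\infty$-proper* if it is $k$-proper for all $k$. A strategy is *$k$-proper* if it is optimal for a $k$-proper type in some LPS structure, and *properly rationalizable* if it is $\infty$-proper.

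We define *$(k,\epsilon)$-proper* types and strategies in the same way, using probability structures and $\epsilon$-respect. An $(\infty,\epsilon)$-proper strategy is *$\epsilon$-properly rationalizable*.

This is the two-player, finite-type formulation of [1, 12]. We allow every $\epsilon>0$. For $\epsilon=1$, the requirement is just that better strategies be at least as likely as worse ones. By induction, a $(k+1)$-proper type is $k$-proper, and likewise with $\epsilon$.

We use one result on equilibrium.

**Proposition 2.2** (Myerson [11]). *For every finite two-player game and every $\epsilon\in(0,1)$, there are fully mixed strategies $m_1,m_2$ such that $u_i(\sigma,m_j)<u_i(\sigma',m_j)$ implies $m_i(\sigma)\le\epsilon\, m_i(\sigma')$.*

Giving each player $i$ a single type with belief $m_j$, we see that both players have $(\infty,\epsilon)$-proper types.

## 3 The Earlier Characterizations

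We recall two earlier characterizations. Our proofs rely on neither, but our definitions draw on both.

Perea's preference restriction $(\sigma,A)$ says that $i$ prefers some member of $A$ to $\sigma$. A *likelihood ordering* for $i$ is an ordered partition of $\Sigma_j$. It respects a restriction $(\tau,A)$ of $j$ if some member of $A$ lies in an earlier cell than $\tau$. In each round, Perea adds $(\sigma,A)$ if, for every ordering that respects the restrictions found so far, $\sigma$ is weakly dominated by a mixture over $A$ on some initial union of cells. A strategy is properly rationalizable iff no restriction is ever added for it [12]. There are at least $|\Sigma_j|!$ orderings.

Halpern and Pass [7] use a formula $O_i(\varphi_1,\dots,\varphi_r)$. Take the language to be that of the opponent's strategies, and let $\varphi_h$ say that $j$ plays in $D_h$, where $\emptyset=D_0\subsetneq D_1\subsetneq\dots\subsetneq D_r$. The formula then says the following for each $h$: conditional on $j$ playing outside $D_{h-1}$, the support of $i$'s primary belief is exactly $D_h\setminus D_{h-1}$. In their characterization of IA, the sets $D_h$ are the stages of deletion, in reverse order.

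They also give an approximate version of the operator for probability structures. The argument there is that a weakly dominated strategy loses a definite amount at some stage, which the much less likely later stages cannot make up.

## 4 The New Characterization of Proper Rationalizability

A *claim* for player $i$ is a pair $(\sigma,S)$ with $\sigma\in\Sigma_i$ and $S\subseteq\Sigma_i$. A type *satisfies* the claim if every strategy that it prefers to $\sigma$ lies in $S$. So $(\sigma,S)$ is the negation of Perea's restriction $(\sigma,\Sigma_i\setminus S)$, and $(\sigma,\emptyset)$ says that $\sigma$ is optimal.

A distribution $\mu$ on $\Sigma_j$ *justifies* $(\sigma,S)$ if $u_i(\sigma,\mu)\ge u_i(\sigma',\mu)$ for all $\sigma'\notin S$. For $Y\subseteq\Sigma_j$, let $\mathit{all}_{\sigma,S}(Y)$ be the union of the supports of the distributions on $Y$ that justify $(\sigma,S)$. An average of justifying distributions is justifying. Hence this set, if nonempty, is the support of a single justifying distribution. It is what $i$ considers possible if all she knows is that $j$ plays in $Y$ and that her claim is justified.

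Now let $F$ be a set of claims for $j$, which we think of as those not yet refuted. For $D\subseteq\Sigma_j$, let
$$\mathit{next}_F(D)=D\cup\{\tau:(\tau,D)\in F\}.$$
Having taken $D$ into account, $i$ may retreat to $\tau$ if $j$ could prefer only members of $D$ to $\tau$. The *plan of retreat* of $(\sigma,S)$ relative to $F$ is the sequence
$$D_0=\emptyset,\qquad D_{h+1}=\mathit{all}_{\sigma,S}(\mathit{next}_F(D_h)).$$

Each $D_h$ is either empty or the support of a justifying distribution, and $D_h\subseteq\mathit{next}_F(D_h)$. So $D_h\subseteq D_{h+1}$, and the plan reaches its limit within $n$ steps. It is *complete* if the limit is $\Sigma_j$. In that case, justifying distributions with the distinct supports $D_1,\dots,D_r$ form an LPS for which $O_i(\varphi_1,\dots,\varphi_r)$ holds.

Let $F_i^0$ consist of all claims for $i$. Let $F_i^{k+1}$ consist of those whose plan relative to $F_j^k$ is complete, and let $F_i^\infty=\bigcap_k F_i^k$. Put
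$$\epsilon_0=(2nU)^{-(n+2)}.$$

**Theorem 4.1.** *Let $k\in\{1,2,\dots,\infty\}$ and $0<\epsilon\le\epsilon_0$. The following are equivalent:*

*(a) $(\sigma,S)\in F_i^k$;*

*(b) some $k$-proper type in an LPS structure satisfies $(\sigma,S)$;*

*(c) some $(k,\epsilon)$-proper type in a probability structure satisfies $(\sigma,S)$.*

*In addition, (b) implies (c) for every $\epsilon>0$, with the same types and preferences. For $k=\infty$, the structure in (b) needs at most $n2^n$ types per player. Finally, $F_i^\infty=F_i^K$ for $K=n2^{n+1}$.*

That the two definitions agree in the limit $\epsilon\to0$ is due to Asheim [1]. The theorem gives an explicit threshold with polynomially many bits, valid at all depths.

All proofs are in the appendix. The following proposition supplies the gap needed for (c) to imply (a).

**Proposition 4.2.** *Let $D=\mathit{all}_{\sigma,S}(Y)$. There are weights $\alpha(\sigma')\ge0$, for $\sigma'\notin S$, such that the function*
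$$g(\tau)=\sum_{\sigma'\notin S}\alpha(\sigma')\bigl(u_i(\sigma',\tau)-u_i(\sigma,\tau)\bigr)$$
*satisfies $g\ge0$ on $D$, $g\ge1$ on $Y\setminus D$, and $|g|\le(2nU)^{n+1}$ on $\Sigma_j$.*

**Corollary 4.3.** *The properly rationalizable strategies can be computed in time $2^{O(n)}\,\mathrm{poly}(|\Gamma|)$. For finite $k$, the $k$-proper strategies can be computed in time $n^{O(k)}\,\mathrm{poly}(|\Gamma|)$ and space $k\cdot\mathrm{poly}(|\Gamma|)$.*

## 5 Using Plans of Retreat to Simulate Computation

We now show that these bounds are essentially the best possible. We first fix a convenient model of computation.

A *program* has a finite nonempty set $\Lambda$ of *literals* and a finite set $Q$ of *instructions*. Each instruction has its own finite set of *branches*. A branch $\beta$ comes with

- a set $\Lambda_\beta\subseteq\Lambda$,
- a set $Q_\beta\subseteq Q$ of *successors*, and
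- a partial function $\pi_\beta$ from $\Lambda$ to $\Lambda_\beta$.

A *tape* is a set $w\subseteq\Lambda$. Branch $\beta$ is *open* at $w$ if $\Lambda_\beta\not\subseteq w$. It transforms $w$ into
$$w^\beta=\{\ell\in\Lambda:\pi_\beta(\ell)\text{ is undefined or belongs to }w\}.$$

Every *position* $(q,w)$ is *0-safe*. It is *$(k+1)$-safe* if each branch $\beta$ of $q$ that is open at $w$ has a successor $z$ such that $(z,w^\beta)$ is $k$-safe. It is *$\infty$-safe* if it is $k$-safe for all $k$.

A program is *tidy* if different branches of an instruction have disjoint sets of successors, and no two instructions, equal or not, are successors of each other. Any program with at most $B$ branches per instruction can be made tidy. Replace $q$ by $3B$ copies $(q,e,f)$, with $1\le e\le B$ and $f\in\mathbb Z_3$. Let the $e'$-th branch of $(q,e,f)$ have the successors $(z,e',f+1)$, where $z$ ranges over the original successors of that branch. A copy of $q$ is $k$-safe at $w$ iff $q$ is.

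Given a tidy program $P$ and an integer $M\ge1$, we define a game $\Gamma(P,M)$. Both players have the following strategies:

- the instructions $q\in Q$;
- the *registers* $(\beta,\ell,c)$, for each branch $\beta$, literal $\ell\in\Lambda_\beta$, and $c\in\{1,\dots,M\}$;
- a strategy $\mathit{home}(q)$ for each $q\in Q$;
- *anchors* $p_e$, for $e\in\mathbb Z_L$.

Registers that differ only in $c$ are *copies* of each other. The *registers of $q$* are those whose branch belongs to $q$. Together with $q$, they form the *team* of $q$. A *class* is either a single home or a full set of $M$ copies. We number the classes $0,1,\dots$, and take $L$ to be the larger of 5 and the number of classes.

Both players have the same payoff function $u$. We say that $x$ *beats* $y$ if $u(x,y)=1$ and $u(y,x)=-1$. All payoffs not fixed by the following rules are 0.

1. Let $\beta$ be a branch of $q$, and let $z\in Q_\beta$.
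   - Instruction $q$ beats $z$, and so does every register of $q$ whose branch is not $\beta$.
   - Each register $(\gamma,\ell,c)$ of $z$ beats every member of the team of $q$, except the registers $(\beta,\pi_\beta(\ell),c')$. There is no exception if $\pi_\beta(\ell)$ is undefined.
2. Every member of the team of $q$ beats $\mathit{home}(q)$.
3. The members of class $e$ beat $p_e$ and $p_{e+2}$. The anchor $p_e$ beats $p_{e+1}$ and $p_{e+2}$.

By tidiness, rule 1 applies at most once to each pair of teams, and never within a team. Since $L\ge5$, rule 3 is consistent. Thus $\Gamma(P,M)$ is a symmetric zero-sum game with payoffs in $\{-1,0,1\}$. Copies of a register have identical payoffs.

**Theorem 5.1.** *Let $P$ be tidy, $q\in Q$, $k\in\{1,2,\dots,\infty\}$, and $0<\epsilon\le M/|\Lambda|$. The following are equivalent:*

*(a) $(q,\emptyset)$ is $k$-safe;*

*(b) $q$ is $k$-proper in $\Gamma(P,M)$;*

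*(c) $q$ is $(k,\epsilon)$-proper in $\Gamma(P,M)$.*

The idea is as follows. Let $S_q(w)$ be the set of registers of $q$ whose literal is in $w$. The claim $(q,S_q(w))$ represents the position $(q,w)$. To beat a register outside $S_q(w)$, a player of $q$ must retreat to a successor $z$ on that register's branch $\beta$. Before doing so, she can retreat to a register of $z$ only if it lies in $S_z(w^\beta)$, since any other one favors a rival of $q$. So she needs the claim $(z,S_z(w^\beta))$ for her opponent.

Two propositions make this precise. For a register $a$ of $q$, let $d_a(y)=u(a,y)-u(q,y)$.

**Proposition 5.2.** *Let $a=(\beta,\ell,c)$ be a register of $q$.*

*(a) $d_a(y)=-1$ for $y\in Q_\beta$, and $d_a(y)\ge0$ for all other $y$.*

*(b) $d_a(y)=0$ if $y=\mathit{home}(q)$, or if $y$ is a successor of $q$ on a branch other than $\beta$.*

*(c) Let $y=(\gamma,\ell',c')$ be a register of some $z\in Q_{\beta'}$, where $\beta'$ is a branch of $q$. Then $d_a(y)=1$ if $\beta'=\beta$ and $\pi_\beta(\ell')=\ell$, and $d_a(y)=0$ otherwise.*

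*(d) $d_a(y)=1$ for some anchor $y$.*

Say that a type *supports* $(q,w)$ if it prefers to $q$ no register of $q$ whose literal is outside $w$.

**Proposition 5.3.** *In a probability structure for $\Gamma(P,M)$, let $t$ be a cautious type that supports $(q,w)$. Let $\beta$ be a branch of $q$ that is open at $w$. Then $Q_\beta\ne\emptyset$. If $t$ also $\epsilon$-respects preferences, where $\epsilon\le M/|\Lambda|$, then $t$ considers possible a type that supports $(z,w^\beta)$ for some $z\in Q_\beta$.*

Programs can simulate alternating Turing machines, which gives our main result.

**Theorem 5.4.** *The following hold for two-player games in normal form, and remain true for symmetric zero-sum games with payoffs in $\{-1,0,1\}$.*

*(a) Deciding whether a strategy is properly rationalizable is EXPTIME-complete. For every fixed $\epsilon>0$, deciding whether it is $\epsilon$-properly rationalizable is EXPTIME-hard.*

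*(b) For some constant $\kappa>0$, no deterministic Turing machine decides proper rationalizability in time $O(2^{\kappa n})$.*

*(c) With $k$ given in unary, deciding whether a strategy is $k$-proper is PSPACE-complete.*

*(d) For each $m\ge1$, some game with $O(m)$ strategies has a strategy that is $2^m$-proper but not properly rationalizable.*

*(e) For each $m\ge1$, some game with $O(m)$ strategies has a properly rationalizable strategy that is optimal for an $\infty$-proper type only in structures with at least $2^m/18$ types.*

By Theorem 4.1 and Corollary 4.3, the bounds in (b), (d), and (e) are tight up to the constant in the exponent.

## 6 Discussion

We have determined the complexity of proper rationalizability in two-player games. The result explains why Perea's algorithm must keep track of more than a set of surviving strategies. Any procedure that uses polynomial time per round and polynomial memory runs in polynomial space. So no such procedure computes the notion unless PSPACE = EXPTIME.

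The result also separates proper rationalizability from IA at the level of epistemic models. Halpern and Pass characterize IA in structures whose size is polynomial in that of the game. By Theorem 5.4(e), proper rationalizability has no such structures.

Infinitesimals are not the source of the difficulty. By Theorem 5.1, for any fixed $\epsilon$, every solution concept that lies between proper and $\epsilon$-proper rationalizability is EXPTIME-hard. It is already intractable to work out the consequences of common belief in caution and in better strategies being at least as likely as worse ones.

For fixed $\epsilon$ we have proved only hardness. Our upper bounds are for two players. With more players and independent beliefs, the justifying distributions no longer form a convex set, and the canonical plan of retreat is lost. It would be interesting to know the complexity in that case, and also that of full permissibility, the remaining notion treated by Asheim and Perea [2].

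## A Proofs

We take the results in order, except that each proposition comes before the theorem that uses it.

**Proof of Proposition 4.2.** Fix $\tau_0\in Y\setminus D$. Consider the linear program that maximizes $x(\tau_0)$ over $x\in\mathbb R_{\ge0}^Y$, subject to
$$\sum_{\tau\in Y}x(\tau)\bigl(u_i(\sigma',\tau)-u_i(\sigma,\tau)\bigr)\le0\qquad(\sigma'\notin S).$$
A feasible $x$ with $x(\tau_0)>0$ could be normalized to a justifying distribution, so the value is 0. By duality, there are nonnegative weights for which $g\ge0$ on $Y$ and $g(\tau_0)\ge1$. Summing over $\tau_0$ gives weights with $g\ge0$ on $D$ and $g\ge1$ on $Y\setminus D$. If $Y=D$, the zero weights do.

The weights with these properties form a nonempty polyhedron in the nonnegative orthant, so it has a vertex. The vertex solves a nonsingular system of at most $n$ equations whose entries are integers of absolute value at most $2U$. By Cramer's rule, its coordinates are at most $n!\,(2U)^n\le(2nU)^n$. At this vertex, $|g|\le n\cdot(2nU)^n\cdot2U=(2nU)^{n+1}$. ∎

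**Proof of Theorem 4.1.**

*(b) implies (c), for every $\epsilon>0$.* As in [3], replace each LPS $(\lambda_1,\dots,\lambda_r)$ by the distribution proportional to $\sum_h\delta^h\lambda_h$. Its support is the set of pairs of finite rank. For small $\delta>0$, the sign of a sum $\sum_h\delta^hx_h$ is that of its first nonzero term, so the type's preferences do not change. If one pair has smaller rank than another, the ratio of the probability of the second to that of the first tends to 0 with $\delta$.

Only finitely many comparisons are involved. So for small enough $\delta$, all preferences are preserved, cautious types remain cautious, and types that respected preferences now $\epsilon$-respect them. By induction, $k$-proper types become $(k,\epsilon)$-proper.

*(c) implies (a).* It suffices to treat finite $k$, and we use induction on $k$. Let $t$ be a $(k,\epsilon)$-proper type that satisfies $(\sigma,S)$. We write $\mu$ both for its belief and for the marginal on $\Sigma_j$.

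Let $D$ be the limit of the plan of $(\sigma,S)$ relative to $F_j^{k-1}$, and let $Y=\mathit{next}_{F_j^{k-1}}(D)$. Then $D=\mathit{all}_{\sigma,S}(Y)$. Suppose that $D\ne\Sigma_j$. By caution, $\rho=\mu(\Sigma_j\setminus D)$ is positive. We claim that
$$\mu(\Sigma_j\setminus Y)\le n\epsilon\rho.\tag{1}$$

If $k=1$, then $Y=\Sigma_j$ and (1) is trivial. If $k>1$ and $\tau\notin Y$, then $(\tau,D)\notin F_j^{k-1}$. By the induction hypothesis, no type $t'$ that $t$ considers possible satisfies $(\tau,D)$. So each such $t'$ prefers some $\tau'\notin D$ to $\tau$, and
$$\mu(\tau,t')\le\epsilon\,\mu(\tau',t')\le\epsilon\,\mu\bigl((\Sigma_j\setminus D)\times\{t'\}\bigr).$$
Summing over $t'$ and $\tau$ gives (1).

Take $g$ from Proposition 4.2, and let $G=(2nU)^{n+1}$. Since $n\epsilon(1+G)<2n\epsilon_0G\le1$, we have
$$\mathbf E_\mu[g]\ \ge\ \mu(Y\setminus D)-G\,\mu(\Sigma_j\setminus Y)\ \ge\ \rho\bigl(1-n\epsilon(1+G)\bigr)\ >\ 0.$$
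But $t$ prefers no $\sigma'\notin S$ to $\sigma$, so $\mathbf E_\mu[g]\le0$. This contradiction shows that the plan is complete.

*(a) implies (b), for finite $k$.* We build a structure with a type $t^{k'}_{\sigma,S}$ for each player $i$, each $k'$ with $1\le k'\le k$, and each $(\sigma,S)\in F_i^{k'}$. Each player also gets one dummy type with an arbitrary belief.

Fix $t=t^{k'}_{\sigma,S}$. Let $\emptyset=D_0\subsetneq D_1\subsetneq\dots\subsetneq D_r=\Sigma_j$ be the plan of $(\sigma,S)$ relative to $F_j^{k'-1}$. Choose a justifying distribution $\mu_h$ with support $D_h$, for $1\le h\le r$.

The marginals on $\Sigma_j$ of the LPS of $t$ will be $\mu_1,\dots,\mu_r$, in this order, with consecutive repetitions. Repetitions do not affect preferences. So the preferences of all the non-dummy types are fixed before any LPS is defined. Since each $\mu_h$ justifies $(\sigma,S)$, type $t$ satisfies $(\sigma,S)$.

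If $k'=1$, then $\mathit{next}$ is constantly $\Sigma_j$, so $r=1$. Give $t$ the product of $\mu_1$ and the point mass on $j$'s dummy type. Then $t$ is cautious.

Now let $k'>1$. If $\tau\in D_h\setminus D_{h-1}$, then $(\tau,D_{h-1})\in F_j^{k'-1}$, and we put $t(\tau)=t^{k'-1}_{\tau,D_{h-1}}$. Distinct strategies $\tau$ give distinct types. Every strategy that $t(\tau)$ prefers to $\tau$ lies in $D_{h-1}$.

Let $\nu_h$ give the pair $(\tau,t(\tau))$ probability $\mu_h(\tau)$. For $\tau'\in D_h$ and $\tau\ne\tau'$, let $\nu_h[\tau',\tau]$ be the result of moving the mass of $(\tau',t(\tau'))$ in $\nu_h$ to $(\tau',t(\tau))$. Both distributions have marginal $\mu_h$. The LPS of $t$ is
$$\nu_1,\ \text{block }1,\ \nu_2,\ \text{block }2,\ \dots,\ \nu_r,\ \text{block }r,$$
where the blocks are as follows.

- For $h<r$, block $h$ treats each $\tau\in D_{h+1}\setminus D_h$ in turn. It lists $\nu_h[\tau',\tau]$ for the strategies $\tau'$ that $t(\tau)$ prefers to $\tau$.
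- Block $r$ treats each $\tau\in\Sigma_j$ in turn. It lists $\nu_r[\tau',\tau]$ for the strategies $\tau'\ne\tau$ that $t(\tau)$ does not prefer to $\tau$.

In both cases the $\tau'$ are listed from best to worst according to $t(\tau)$, with ties broken arbitrarily.

Fix $\tau\in D_h\setminus D_{h-1}$. The pairs with type $t(\tau)$ first get positive probability one at a time. The strategies preferred to $\tau$ appear in block $h-1$ (there are none if $h=1$). Then $\tau$ appears in $\nu_h$, and all the others appear in block $r$. This order extends the preference of $t(\tau)$. Hence $t$ is cautious and respects preferences. It considers possible only the types $t(\tau)$, so by induction it is $k'$-proper.

*(a) implies (b), for $k=\infty$.* The equivalence for finite $k$ shows that $F_i^{k+1}\subseteq F_i^k$. There are at most $K=n2^{n+1}$ claims in all, and the sets stay fixed once a round changes nothing. So $F_i^\infty=F_i^K=F_i^{K+1}$. Thus each claim in $F_i^\infty$ has a complete plan relative to $F_j^\infty$.

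Repeat the construction for $k'>1$ with one type for each claim in $F_i^\infty$, reading both $k'$ and $k'-1$ as $\infty$. Every type in the resulting structure is cautious and respects preferences, so every type is $\infty$-proper. ∎

**Proof of Corollary 4.3.** To compute $\mathit{all}_{\sigma,S}(Y)$, maximize $\mu(\tau)$ over the justifying distributions on $Y$, for each $\tau\in Y$. Thus a plan relative to $F$ is computed with $O(n^2)$ linear programs and $O(n^2)$ membership queries to $F$.

Updating a table of at most $K$ claims at most $K$ times yields $F_1^\infty$ and $F_2^\infty$. For finite $k$, answer the queries recursively, to depth $k$. By Theorem 4.1, $\sigma$ is $k$-proper iff $(\sigma,\emptyset)\in F_i^k$. ∎

For the lower bound we need a simple test for completeness. Call $\sigma'$ a *twin* of $\sigma$ if $u_i(\sigma',\cdot)=u_i(\sigma,\cdot)$.

**Lemma A.1.** *Let $k\ge0$ be finite, and let $(\nu_1,\dots,\nu_r)$ be an LPS on $\Sigma_j$. Let $E_0=\emptyset$, and let $E_h$ be the union of the supports of $\nu_1,\dots,\nu_h$. Suppose that*

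*(i) $E_h\subseteq\mathit{next}_{F_j^k}(E_{h-1})$ for $1\le h\le r$, and*

*(ii) under this LPS, $\sigma$ is preferred to every strategy outside $S$ that is not its twin.*

*Then $(\sigma,S)\in F_i^{k+1}$.*

**Proof.** Write $\mathit{next}$ for $\mathit{next}_{F_j^k}$. A claim in $F_j^k$ remains in $F_j^k$ if its set is enlarged. This is trivial for $k=0$, and follows from Theorem 4.1 otherwise. So $\mathit{next}$ is monotone.

Let $\mu_h$ be proportional to $\sum_{h'\le h}\delta^{h'}\nu_{h'}$, so that its support is $E_h$. By (ii), for small $\delta$ each $\mu_h$ justifies $(\sigma,S)$, and $\mu_r$ does so with strict inequality against all non-twins outside $S$.

Let $D$ be the limit of the plan, and let $Y=\mathit{next}(D)$, so that $D=\mathit{all}_{\sigma,S}(Y)$. If $E_{h-1}\subseteq D$, then $E_h\subseteq Y$ by (i), and $\mu_h$ shows that $E_h\subseteq D$. Hence $E_r\subseteq D$. Mixing $\mu_r$ with a small multiple of the uniform distribution on $Y$ gives a justifying distribution with support $Y$. So $D=Y$.

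Suppose that $D\ne\Sigma_j$. By Proposition 2.2, $j$ has an $(\infty,\epsilon_0)$-proper type. Let $\tau$ be a best strategy for that type among those outside $D$. The type satisfies $(\tau,D)$, so $(\tau,D)\in F_j^k$ by Theorem 4.1. Then $\tau\in Y=D$, a contradiction. ∎

**Proof of Proposition 5.2.** We go through the possibilities for $y$.

| $y$ | $u(q,y)$ | $u(a,y)$ |
|---|---|---|
| a member of $Q_\beta$ | $1$ | $0$ |
| a successor of $q$ on another branch | $1$ | $1$ |
| a register $(\gamma,\ell',c')$ of some $z\in Q_\beta$, with $\pi_\beta(\ell')=\ell$ | $-1$ | $0$ |
| any other register of a successor of $q$ | $-1$ | $-1$ |
| a member of the team of an instruction that has $q$ as a successor | $-1$ or $0$ | $0$ or $1$ |
| $\mathit{home}(q)$ | $1$ | $1$ |
| one of the two anchors that $a$ beats | $0$ | $1$ |
| anything else | $0$ | $0$ |

By tidiness these cases are disjoint. All four parts can be read from the table. ∎

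**Proof of Proposition 5.3.** Write $\mu$ for the belief of $t$ and for its marginal. Let $W=\Lambda_\beta\setminus w$, which is nonempty, and put
$$g=\sum_{\ell\in W}d_{(\beta,\ell,1)}.$$
Since $t$ supports $(q,w)$, we have $\mathbf E_\mu[g]\le0$.

For $z\in Q_\beta$, let $R_z$ be the set of registers of $z$ whose literal is outside $w^\beta$. These sets are pairwise disjoint. If $\ell'\notin w^\beta$, then $\pi_\beta(\ell')$ is defined and lies in $W$. So Proposition 5.2 gives the following:

- $g=-|W|\ge-|\Lambda|$ on $Q_\beta$, and $g\ge0$ elsewhere;
- $g\ge1$ on each $R_z$;
- $g\ge1$ at some anchor.

By caution, that anchor has positive probability. Therefore
$$0\ \ge\ \mathbf E_\mu[g]\ >\ \sum_{z\in Q_\beta}\bigl(\mu(R_z)-|\Lambda|\,\mu(z)\bigr).$$
Hence there is some $z\in Q_\beta$ with $\mu(R_z)<|\Lambda|\,\mu(z)$. In particular, $Q_\beta\ne\emptyset$.

Now suppose that $t$ also $\epsilon$-respects preferences, and that no type $t'$ it considers possible supports $(z,w^\beta)$. Each such $t'$ prefers some register in $R_z$ to $z$, and hence prefers all $M$ copies of that register. So
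$$M\mu(z,t')\le\epsilon\,\mu(R_z\times\{t'\}).$$
Summing over $t'$ and using $\epsilon\le M/|\Lambda|$ gives $|\Lambda|\,\mu(z)\le\mu(R_z)$, a contradiction. ∎

**Proof of Theorem 5.1.** The game is symmetric, so we write $F^k$ for $F_1^k=F_2^k$.

*(a) implies (b).* Call the registers, homes, and anchors *free*. We first show by induction on $k$ that $(x,\emptyset)\in F^k$ for every free $x$. This is trivial for $k=0$.

Each free $x$ beats exactly two anchors, and instructions beat none. Since $L\ge5$, the pairs $\{e,e+2\}$ and $\{e+1,e+2\}$, for $e\in\mathbb Z_L$, are all distinct. So against the uniform distribution on its two anchors, $x$ gets 1, while every strategy other than $x$ and its copies gets at most $1/2$. The anchors are themselves free. Thus Lemma A.1, with $r=1$, gives the inductive step. It follows that the free strategies belong to $\mathit{next}_{F^k}(D)$ for all $k$ and $D$.

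We next show by induction on $k$ that
$$\text{if }(q,w)\text{ is }k\text{-safe, then }(q,S_q(w))\in F^k.\tag{2}$$
Again $k=0$ is trivial. Let $(q,w)$ be $(k+1)$-safe. For each branch $\beta$ of $q$ that is open at $w$, choose $z_\beta\in Q_\beta$ such that $(z_\beta,w^\beta)$ is $k$-safe. Define an LPS as follows:

- $\nu_1$ is the point mass on $\mathit{home}(q)$;
- $\nu_2$ is uniform on $\{\mathit{home}(q)\}\cup\bigcup_\beta S_{z_\beta}(w^\beta)$;
- $\nu_3$ is uniform on the instructions $z_\beta$, and is omitted if no branch is open.

We check the conditions of Lemma A.1. The first two supports consist of free strategies. By the induction hypothesis, $(z_\beta,S_{z_\beta}(w^\beta))\in F^k$, and $S_{z_\beta}(w^\beta)\subseteq E_2$. So (i) holds.

For (ii), note that only the team of $q$ beats $\mathit{home}(q)$. So every strategy outside the team is worse than $q$ against $\nu_1$. It remains to consider a register $a=(\beta,\ell,c)$ of $q$ with $\ell\notin w$. Its branch $\beta$ is open. If $\ell'\in w^\beta$, then $\pi_\beta(\ell')$ is undefined or lies in $w$, so it is not $\ell$. By Proposition 5.2(b) and (c), $d_a$ vanishes on the supports of $\nu_1$ and $\nu_2$. On the support of $\nu_3$, it is $-1$ at $z_\beta$ and 0 elsewhere. So $q$ is preferred to $a$. This proves (2).

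Since $S_q(\emptyset)=\emptyset$, (2) and Theorem 4.1 show that (a) implies (b), for finite $k$ and for $k=\infty$.

*(b) implies (c).* This is part of Theorem 4.1.

*(c) implies (a).* We show that
$$\text{every position supported by a }(k,\epsilon)\text{-proper type is }k\text{-safe.}\tag{3}$$
For $k=1$, this is the first assertion of Proposition 5.3. The second assertion gives the step from $k$ to $k+1$, and the case $k=\infty$ follows from the finite cases. A type for which $q$ is optimal supports $(q,\emptyset)$, so (a) holds. ∎

**Proof of Theorem 5.4.** The upper bounds are in Corollary 4.3. For the lower bounds we use three kinds of branch.

- A *test* of $\ell$ has $\Lambda_\beta=\{\ell\}$, no successors, and $\pi_\beta$ nowhere defined. An instruction with this branch can be 1-safe at $w$ only if $\ell\in w$.
- A *move* along a permutation $\phi$ of $\Lambda$ has $\Lambda_\beta=\Lambda$ and $\pi_\beta=\phi^{-1}$. It is open at every $w\ne\Lambda$, and $w^\beta=\phi(w)$.
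- A *load* of $w_0$ has $\Lambda_\beta=\Lambda$, with $\pi_\beta$ undefined on $w_0$ and the identity elsewhere. It is open at $\emptyset$, and $\emptyset^\beta=w_0$.

Chandra, Kozen, and Stockmeyer [4] show that alternating polynomial time equals PSPACE, that alternating polynomial space equals EXPTIME, and that alternating linear space equals $\mathrm{DTIME}(2^{O(N)})$, where $N$ is the input length. We may take the machines to have one tape and, by adding a counter, to halt on every path. Each state is existential or universal, and a configuration with no transitions accepts iff its state is universal.

Fix such a machine, with alphabet $A$ of size at least 2, and an input on which it stays within $m$ cells. Let $\Lambda=\mathbb Z_m\times A$. The tape of a configuration consists of the pairs $(e,s)$ such that $s$ is the symbol $e$ cells to the right of the head, counting cyclically. This tape is never all of $\Lambda$.

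A transition that reads $s$, writes $s'$, and moves the head by $d\in\{-1,1\}$ acts on tapes by a permutation of $\Lambda$. The permutation first exchanges $(0,s)$ with $(0,s')$, and then subtracts $d$ from all first coordinates. The program has the following instructions.

- For each universal state and symbol $s$, there is an instruction with a test of $(0,s)$ and one move for each transition available from that state on $s$.
- For each existential state, symbol $s$, and transition available from that state on $s$, there is an instruction with a test of $(0,s)$ and the move for that transition.
- There is an instruction $q_*$ whose only branch loads the initial tape.

The successors of a move are all the instructions of the new state. The successors of the load are all the instructions of the initial state.

Call a configuration $k$-safe if some instruction of its state is $k$-safe at its tape. By construction, a universal configuration is $(k+1)$-safe iff all the next configurations are $k$-safe, and an existential one is $(k+1)$-safe iff some next configuration is. Suppose that every path has at most $H$ steps. By induction on the length of the longest path from a configuration, we obtain
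$$\text{for }H+2\le k\le\infty,\quad(q_*,\emptyset)\text{ is }k\text{-safe iff the machine accepts.}\tag{4}$$

Make the program tidy, and let $q_*$ now denote one of its copies. The number of instructions and branches depends only on the machine. So the game $\Gamma(P,M)$ has $O(Mm)$ strategies, and can be written down in time polynomial in $M$ and $m$.

*(a)* Take a machine that uses polynomial space, and let $M=\lceil\epsilon|\Lambda|\rceil$. By (4) and Theorem 5.1, the machine accepts iff $q_*$ is properly rationalizable, iff $q_*$ is $\epsilon$-properly rationalizable.

In the remaining parts we take $M=1$.

*(b)* By the time hierarchy theorem [9], some language lies in $\mathrm{DTIME}(2^{2N})$ but not in $\mathrm{DTIME}(2^N)$. It has an alternating machine that uses linear space. So our reduction produces games with at most $CN$ strategies, for some constant $C$. An algorithm with $\kappa=1/(2C)$ would decide the language in time $O(2^{N/2})$, a contradiction.

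*(c)* Take a machine that runs in polynomial time $H$, and use (4) with $k=H+2$.

*(d)* Take a deterministic machine, with all states existential, that runs a binary counter on $O(m)$ cells for at least $2^m$ steps and then halts, and so rejects. A configuration with a transition has an instruction, so it is 0-safe. By induction, a configuration with at least $k+1$ steps still to run is $k$-safe. Thus $(q_*,\emptyset)$ is $2^m$-safe. By (4), it is not $\infty$-safe. Now apply Theorem 5.1.

*(e)* Let $\Lambda=\mathbb Z_m\times\{0,1\}$, and identify a word $v\in\{0,1\}^{\mathbb Z_m}$ with the tape $\{(e,v_e):e\in\mathbb Z_m\}$. For $s\in\{0,1\}$, let instruction $q_s$ have a test of $(0,s)$ and two moves. The first move subtracts 1 from all first coordinates. The second exchanges $(0,0)$ with $(0,1)$ and then does the same. Instruction $q_*$ loads the all-zero word. The moves and the load all have successor set $\{q_0,q_1\}$. In the tidy version, $q_0$ and $q_1$ have 18 copies in all.

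By induction on $k$, the position $(q_{v_0},v)$ is $k$-safe for every word $v$. So $q_*$ is properly rationalizable. On the other hand, suppose that a tape $w$ contains neither $(e,0)$ nor $(e,1)$, where $0\le e<m$. After $e$ moves of the first kind, both tests fail. So neither $(q_0,w)$ nor $(q_1,w)$ is $\infty$-safe.

Consider an LPS structure in which $q_*$ is optimal for an $\infty$-proper type. By Theorem 4.1, we can turn it into a probability structure with the same types, in which that type is $(\infty,1/|\Lambda|)$-proper and $q_*$ is still optimal for it.

Every word $v$ can be reached from the all-zero word in $m$ moves. So repeated use of Proposition 5.3 shows that, for each $v$, some $(\infty,1/|\Lambda|)$-proper type supports $(z,v)$, where $z$ is one of the 18 copies.

If one such type supported both $(z,v)$ and $(z,v')$ with $v\ne v'$, it would support $(z,v\cap v')$. That position is not $\infty$-safe, which contradicts (3). So each type accounts for at most 18 words, and there are at least $2^m/18$ types. ∎

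## References

[1] G. B. Asheim. Proper rationalizability in lexicographic beliefs. *International Journal of Game Theory* 30:453–478, 2001.

[2] G. B. Asheim and A. Perea. Algorithms for cautious reasoning in games. *International Journal of Game Theory* 48:1241–1275, 2019.

[3] L. Blume, A. Brandenburger, and E. Dekel. Lexicographic probabilities and equilibrium refinements. *Econometrica* 59:81–98, 1991.

[4] A. K. Chandra, D. C. Kozen, and L. J. Stockmeyer. Alternation. *Journal of the ACM* 28:114–133, 1981.

[5] V. Conitzer and T. Sandholm. Complexity of (iterated) dominance. In *Proc. 6th ACM Conference on Electronic Commerce*, 88–97, 2005.

[6] E. Dekel and D. Fudenberg. Rational behavior with payoff uncertainty. *Journal of Economic Theory* 52:243–267, 1990.

[7] J. Y. Halpern and R. Pass. A conceptually well-founded characterization of iterated admissibility using an "all I know" operator. In *Proc. TARK*, 2019.

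[8] K. A. Hansen and T. B. Lund. Computational complexity of proper equilibrium. In *Proc. ACM Conference on Economics and Computation*, 2018.

[9] J. Hartmanis and R. E. Stearns. On the computational complexity of algorithms. *Transactions of the American Mathematical Society* 117:285–306, 1965.

[10] P. B. Miltersen and T. B. Sørensen. Computing proper equilibria of zero-sum games. In *Computers and Games*, 2006.

[11] R. B. Myerson. Refinements of the Nash equilibrium concept. *International Journal of Game Theory* 7:73–80, 1978.

[12] A. Perea. An algorithm for proper rationalizability. *Games and Economic Behavior* 72:510–525, 2011.

[13] F. Schuhmacher. Proper rationalizability and backward induction. *International Journal of Game Theory* 28:599–615, 1999.

[14] T. B. Sørensen. Computing a proper equilibrium of a bimatrix game. In *Proc. ACM Conference on Electronic Commerce*, 2012.

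[15] B. H. Zhang, I. Anagnostides, K. Fragkia, M.-F. Balcan, and T. Sandholm. The complexity of proper equilibrium in extensive-form and polytope games. arXiv:2602.10096, 2026.
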